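\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\En}{\mathcal E}
\newcommand{\Good}{\mathcal G}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the reconstruction transition of the GFF]{A short proof of the reconstruction transition\\ of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

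\begin{document}

\begin{abstract}
How much of a discrete Gaussian free field $\phi$ on a large square can be read from its phases $e^{iT\phi}$? Garban and Sep\'ulveda showed that its macroscopic observables can be recovered when $T$ is small, and that they cannot when $T$ is large. We give a short and self-contained proof of their theorem, for Dirichlet and free boundary conditions.
\begin{itemize}
\item For large $T$, the original proof extends the Coulomb gas expansion of Fr\"ohlich and Spencer. We replace all of it by a random erasure procedure. It rests on the fact that a Gaussian variable of large variance is, on an event of high probability, exactly uniform modulo $2\pi/T$.
\item For small $T$, a single sum over contours gives every estimate, for both boundary conditions at once.
\end{itemize}
As a by-product, we reprove that the integer-valued Gaussian free field delocalises logarithmically at high temperature, uniformly over shifts of the integers.
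\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\Lambda:=\{-n,\dots,n\}^2$, with its nearest-neighbour edges, and let $\phi$ be the Gaussian free field (GFF) on $\Lambda$ pinned to $0$ on a set $\partial$. This set is either the boundary of the square (\emph{Dirichlet} case) or a single root $x_0$, which may depend on $n$ (\emph{free} case). For a given $T>0$, we observe
\[
\theta:=e^{iT\phi},\qquad\text{that is, $\phi$ modulo }a:=2\pi/T .
\]
An \emph{estimator} is a measurable function of $\theta$, and it may depend on $n$ and $T$. We write $\ip uv:=\sum_{x\in\Lambda}u(x)v(x)$, and $f_n(x):=f(x/n)$ for $f:[-1,1]^2\to\R$. Finally, set
\[
F_T(\theta):=\E[\phi\mid\theta],\qquad \err:=F_T(\theta)-\phi .
\]
The purpose of this paper is to give a simple proof of the following two theorems of Garban and Sep\'ulveda \cite[Theorems 1.1 and 1.2]{GS}.

\begin{theorem}\label{T.Dir}
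There are constants $0<T^-\le T^+<\infty$ and $c>0$ such that the following holds in the Dirichlet case.
\begin{enumerate}[(a)]
\item Let $T<T^-$. For every continuous $f$, $n^{-2}\ip{\err}{f_n}\to0$ in probability. Moreover, for all $n$ and all $x,y\in\Lambda$,
\begin{align}
\E[\err(x)^2]&\le 1,\label{e.one}\\
\big|\E[\err(x)\,\err(y)]\big|&\le e^{-|x-y|}.\label{e.two}
\end{align}
\item Let $T>T^+$. For every continuous $f\not\equiv0$ there is $\delta>0$ such that, for any estimators $F=F_n$,
\begin{equation}\label{e.macro}
\liminf_{n\to\infty}\ \P\big[\,|n^{-2}\ip{F(\theta)-\phi}{f_n}|\ge\delta\,\big]>0 .
\end{equation}
Moreover, for $n$ large, any estimator $F$ and any $x\in\Lambda$ with $\dist(x,\partial)\ge n^{3/4}$,
\begin{equation}\label{e.log}
\E\big[(F(\theta)(x)-\phi(x))^2\big]\ge c\log n .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T.free}
In the free case, all the statements of Theorem \ref{T.Dir} except \eqref{e.two} hold, with $f$ ranging over smooth functions such that $\int_{[-1,1]^2}f=0$.
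\end{theorem}

In \cite{GS} the lattice is scaled by $1/n$, so our Euclidean distance $|x-y|$ is their $n\|x-y\|$. The bound \eqref{e.log} covers every fixed point of $(-1,1)^2$, with a constant that does not depend on the point.

\subsection{Earlier work and integer-valued fields}
Let $\beta>0$ and let $\sigma\in\R^\Lambda$ vanish on $\partial$. The \emph{$\sigma$-shifted integer-valued GFF} is the random $\psi\in\sigma+\Z^\Lambda$, vanishing on $\partial$, with weights $\exp(-\frac\beta2\sum_e\nabla\psi(e)^2)$. Given that $\phi\equiv a\sigma$ modulo $a$, the field $\phi/a$ has this law with $\beta=a^2$. Part (b) is therefore a delocalisation statement, and it is the hard half of the theorem.

For $\sigma=0$ and small $\beta$, delocalisation was proved by Fr\"ohlich and Spencer \cite{FS} through a multiscale expansion into Coulomb charges. See \cite{KP} for an exposition, \cite{Wirth} for Dirichlet conditions, and \cite{OS} for a recent development of the method. The proof in \cite{GS} takes this expansion as its input and extends it to all shifts by means of a ``modular invariance'' identity.

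Other tools are now available. An inequality of Regev and Stephens-Davidowitz \cite{RSD} shows that shifting a lattice Gaussian can only increase its covariance. This reduces the problem to $\sigma=0$, but one still needs a quantitative delocalisation theorem there. At a single point, one can combine the percolation argument of Lammers \cite{Lam1}, its transfer to $\Z^2$ in \cite{AHPS}, and the dichotomy theory of \cite{Lam2}; see also \cite{DEG}. For macroscopic observables, there are the scaling limit theorems of \cite{BPR} and of the preprint \cite{OAI}. Each of these routes passes through a substantial theory of the integer-valued field.

Our proof uses none of these results, and no correlation inequality. It works with the ordinary GFF throughout. In fact the implication can be reversed, and Appendix \ref{A} deduces the following from our construction.

\begin{theorem}\label{T.IV}
There are $\beta_0,c>0$ such that, for $\beta<\beta_0$, $n$ large, any shift $\sigma$ and any $x\in\Lambda$ with $\dist(x,\partial)\ge n^{3/4}$, the $\sigma$-shifted integer-valued GFF satisfies $\Var[\psi(x)]\ge c\beta^{-1}\log n$.
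\end{theorem}

This is the one-point part of \cite[Theorem 1.8]{GS}. The other part of that auxiliary theorem treats arbitrary test functions uniformly in $\sigma$. We do not need it and do not reprove it. We also make no attempt to optimise $T^\pm$.

\subsection{Idea of the proof}
Let $T$ be large. Suppose that $\phi$ contains an independent term $\xi\1_B$, where $B\subset\Lambda$ and $\xi$ is uniform modulo $a$. Then adding a constant to $\phi$ on $B$ does not change the law of $\theta$, and we say that $B$ is \textbf{erased}. A Gaussian $\xi$ of variance $v$ is exactly uniform modulo $a$, outside an event of probability $O(e^{-T^2v/2})$.

The GFF contains a white noise, which erases all sites except for a sparse random set. Consider a group of surviving sites of diameter about $L$, far from all other survivors. Take a logarithmic bump $g$ equal to $1$ on this group and to $0$ on the other survivors. Its fractional values fall on erased sites, where they cannot be seen, so $g$ acts like an indicator function. The coefficient of the GFF along $g$ has variance of order $\log L$. It thus erases the group, except with probability $L^{-cT^2}$, which beats the number of places where the group could be.

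After using a bump, we \textbf{collapse} its support to a point by a small deformation of the plane, and we draw the later bumps in the deformed plane. This makes all bumps orthogonal, so their coefficients are independent. After about $\log\log n$ rounds no survivor is left away from $\partial$. The coefficient of the field along a macroscopic bump is then independent of $\theta$, so it cannot be recovered.

Several ingredients are borrowed. Isolating groups at superlinearly growing scales, and gaining a power of $L$ from a logarithmic profile, is the mechanism of \cite{FS}. Cleaning a sparse random set island by island goes back to G\'acs; see \cite{DRS}. Splitting off a uniform component is Doeblin's classical device, and comparison with erasures is a known way to rule out reconstruction \cite{AMMSS,AB,PW}. A white noise is also extracted from the covariance in the first step of \cite{BPR}. The contribution here is to iterate erasures over all scales in a deformed plane, which removes the need for any expansion.

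For small $T$, we keep from \cite{GS} the estimator $F_T$ and the idea of an annealed Peierls argument for two conditionally independent copies of the field. We shorten that argument by swapping the two copies along one contour at a time, a version of Sheffield's cluster swapping \cite{She}.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants which may change from line to line. The constants $C_f$ may also depend on $f$.

\subsection{The Gaussian free field}
Orient the edges of $\Lambda$ arbitrarily. Let $H$ be the space of real functions on $\Lambda$ that vanish on $\partial$, and put
\[
\ip uv_\nabla:=\sum_e\nabla u(e)\nabla v(e),\qquad \En(u):=\ip uu_\nabla .
\]
The GFF has density proportional to $e^{-\En/2}$ on $H$. In other words, it is the standard Gaussian vector of the Euclidean space $(H,\ip\cdot\cdot_\nabla)$. Its projections on orthogonal subspaces are thus independent, and for any linear form $A$,
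\begin{equation}\label{e.var}
\Var[A(\phi)]=\sup_{u\in H\setminus\{0\}}A(u)^2/\En(u).
\end{equation}

Since $\En(u)\le8\ip uu$, the covariance matrix $G$ of $\phi$ on $\Lambda\setminus\partial$ satisfies $G\ge I/8$. Writing $G=G/2+I/16+(G/2-I/16)$, we may realise the field as a sum of independent centred Gaussian vectors of $H$,
\begin{equation}\label{e.split}
\phi=\chi+\eta+\rho ,
\end{equation}
where $\sqrt2\chi$ is a GFF and the $\eta(x)$, $x\notin\partial$, are i.i.d.\ with variance $1/16$.

\subsection{A wide Gaussian is usually uniform}
Let $\xi$ be a centred Gaussian variable of variance $v>0$, and let $U$ be independent and uniform on $[0,1]$. Let $w$ be the density of $\xi$ modulo $a$ with respect to the uniform law, seen as a positive $a$-periodic function.

\begin{definition}\label{D.test}
The pair $(\xi,U)$ \emph{passes the test} if $U\,w(\xi)\le\min w$.
\end{definition}

\begin{lemma}\label{L.test}
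Conditionally on passing the test, $\xi$ is uniform modulo $a$. If $U\le1-8e^{-T^2v/2}$, the test is passed whatever the value of $\xi$.
\end{lemma}

\begin{proof}
Given $\xi$, the test is passed with probability $(\min w)/w(\xi)$. On this event, $\xi$ modulo $a$ therefore has the constant density $\min w$.

For the second claim we may assume $q:=e^{-T^2v/2}\le1/8$. The Fourier series $w(t)=1+2\sum_{m\ge1}q^{m^2}\cos(mTt)$ gives $|w-1|\le4q$. Hence $(\min w)/w\ge(1-4q)/(1+4q)\ge1-8q$.
\end{proof}

\subsection{Logarithmic bumps have small energy}
Let $L\ge2^{24}$. We call $\Psi:\Lambda\to\R^2$ an \emph{$L$-deformation} if it is $2$-Lipschitz and $|\Psi(x)-x|\le L$ for all $x$. Let $\gamma_L$ be the continuous function which equals $1$ on $[0,2L]$, equals $0$ on $[L^{5/4},\infty)$, and is affine in $\log t$ in between.

\begin{lemma}\label{L.bump}
If $\Psi$ is an $L$-deformation and $z\in\Lambda$, then $g:=\gamma_L(|\Psi-z|)$ satisfies $\En(g)\le C/\log L$.
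\end{lemma}

\begin{proof}
We have $|\gamma_L'(t)|\le5/(t\log L)$. Let $xy$ be an edge with $g(x)\ne g(y)$. The interval between $|\Psi(x)-z|$ and $|\Psi(y)-z|$ has length at most $2$ and meets $[2L,L^{5/4}]$. Let $t$ be the smallest point of the intersection. Then $\big||x-z|-t\big|\le L+2\le3t/4$, so that $1\le|x-z|\le2t\le L^2$ and
\[
|g(x)-g(y)|\le\frac{10}{t\log L}\le\frac{20}{|x-z|\log L}.
\]
Now square and sum, using $\sum_{1\le|x-z|\le L^2}|x-z|^{-2}\le C\log L$.
\end{proof}

\section{Localisation regime}

This section proves part (a) of Theorems \ref{T.Dir} and \ref{T.free}. Let $\phi'$ be such that, given $\theta$, the fields $\phi$ and $\phi'$ are independent and have the same law. Each of them is a GFF. Given $\theta$, the pair $(\phi,\phi')$ ranges over the countably many pairs of elements of $H$ with phase $\theta$, with weights $e^{-(\En(\phi)+\En(\phi'))/2}$. The field $D:=(\phi-\phi')/a$ is integer-valued, and for $u,v\in\R^\Lambda$,
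\begin{equation}\label{e.copies}
\E[\ip\err u\ip\err v]=\tfrac{a^2}2\,\E[\ip Du\ip Dv].
\end{equation}

\subsection{Distinct contours are uncorrelated}
Call two edges adjacent if they are sides of the same unit square of $\Lambda$. Below, $\Gamma$ ranges over the non-empty sets of edges that are connected in this sense. We say that $\Gamma$ is a \emph{contour} if it is a connected component of $\{e:\nabla D(e)\neq0\}$.

If $\Gamma$ is a contour, then on the sides of any unit square, $\1_\Gamma\nabla D$ equals either $\nabla D$ or $0$. It thus has no circulation and is the gradient of an integer-valued function $D_\Gamma$. We can take $D_\Gamma\in H$, because $\partial$ is connected and $\nabla D$ vanishes along it. If $\Gamma$ is not a contour, set $D_\Gamma:=0$. Then $D=\sum_\Gamma D_\Gamma$.

\begin{lemma}\label{L.swap}
For $u,v\in\R^\Lambda$, we have $\E[\ip\err u\ip\err v]=\frac{a^2}2\sum_\Gamma\E[\ip{D_\Gamma}u\ip{D_\Gamma}v]$.
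\end{lemma}

\begin{proof}
The map $(\phi,\phi')\mapsto(\phi-aD_\Gamma,\phi'+aD_\Gamma)$ exchanges the two gradients on $\Gamma$ when $\Gamma$ is a contour, and changes no other gradient. It is an involution which preserves $\theta$ and $\En(\phi)+\En(\phi')$, hence the law of the pair. It changes the sign of $D_\Gamma$ and fixes $D_{\Gamma'}$ for $\Gamma'\ne\Gamma$. The cross terms in \eqref{e.copies} therefore vanish.
\end{proof}

\subsection{Long contours are rare}
Let $\Gamma$ have $\ell$ edges. If $\ell<2n$, let $Q_\Gamma\subset\Lambda$ be the smallest rectangle containing them. Otherwise let $Q_\Gamma:=\Lambda$. In both cases the sides of $Q_\Gamma$ have length at most $\ell$. In the first case $\Lambda\setminus Q_\Gamma$ is a union of full rows and full columns, with at least one of each, so it is connected and meets the boundary of the square. Consequently:
\begin{equation}\label{e.support}
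\begin{gathered}
\text{$D_\Gamma$ is constant outside $Q_\Gamma$, and this constant is $0$}\\
\text{unless we are in the free case and $x_0\in Q_\Gamma$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{L.Peierls}
There is $T^->0$ such that for $T<T^-$, $x\in\Lambda$ and $\ell\ge1$,
\[
\sum_{\Gamma:\ |\Gamma|=\ell,\ x\in Q_\Gamma}a^2\,\E\|D_\Gamma\|_\infty^2\le e^{-2\ell}.
\]
\end{lemma}

\begin{proof}
Fix $\Gamma$ with $\ell$ edges and put $N:=\sum_{e\in\Gamma}|\nabla D(e)|$. If $\Gamma$ is a contour, then $N\ge\ell$ and $\|D_\Gamma\|_\infty\le N$. For fixed signs $\epsilon_e$, the Gaussian variable $\sum_{e\in\Gamma}\epsilon_e\nabla\phi(e)$ has variance at most $\ell$, by \eqref{e.var} and Cauchy--Schwarz. If $N\ge m$, then for some choice of signs this variable, or its analogue for $\phi'$, is at least $am/2$. So for $m\ge\ell$,
\[
\P[N\ge m]\le2^{\ell+1}e^{-a^2m^2/(8\ell)}\le2^{m+1}e^{-a^2m/8}.
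\]
For $a$ large enough, uniformly in $\ell$, this gives
\[
a^2\,\E\|D_\Gamma\|_\infty^2\le\sum_{m\ge\ell}a^2m^22^{m+1}e^{-a^2m/8}\le e^{-a^2\ell/10}.
\]
The sum in the statement has at most $C^\ell$ terms, since $\Gamma$ lies within distance $2\ell$ of $x$ and each edge is adjacent to at most six others. It remains to take $a=2\pi/T$ large.
\end{proof}

\subsection{Recovery phase ($T<T^-$)}
We combine Lemmas \ref{L.swap} and \ref{L.Peierls} with \eqref{e.support}. In either case, $D_\Gamma(x)\neq0$ forces $Q_\Gamma$ to contain $x$ or the root. Hence $\E[\err(x)^2]\le\sum_{\ell\ge1}e^{-2\ell}\le1$, which is \eqref{e.one}.

In the Dirichlet case, $D_\Gamma(x)D_\Gamma(y)\ne0$ forces $x,y\in Q_\Gamma$, and so $|\Gamma|\ge|x-y|/2$. Hence
\[
\big|\E[\err(x)\,\err(y)]\big|\le\tfrac12\sum_{\ell\ge|x-y|/2}e^{-2\ell}\le e^{-|x-y|},
\]
which is \eqref{e.two}.

Finally, subtracting from $D_\Gamma$ its value outside $Q_\Gamma$ gives
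\[
|\ip{D_\Gamma}{f_n}|\le\|D_\Gamma\|_\infty\Big(2(|\Gamma|+1)^2\|f\|_\infty+|\ip1{f_n}|\,\1_{x_0\in Q_\Gamma}\Big).
\]
Squaring and summing over $\Gamma$, we obtain
\[
\E[\ip\err{f_n}^2]\le Cn^2\|f\|_\infty^2+C\ip1{f_n}^2 .
\]
In both displays the last term is present only in the free case, where $\int f=0$ gives $\ip1{f_n}=o(n^2)$. Thus $n^{-2}\ip\err{f_n}\to0$ in $L^2$, and part (a) is proved. \qed

\section{Delocalisation regime}\label{S.deloc}

This section proves part (b) of Theorems \ref{T.Dir} and \ref{T.free}. We use the scales
\[
L_0:=2^{24},\qquad L_{k+1}:=L_k^{3/2},\qquad r_k:=2L_k^{5/4},\qquad R_k:=L_{k+1}/4 .
\]
They satisfy $2L_k\le r_k\le R_k/8$ and $\sum_k2r_k/R_k\le1/2$. We assume that $n$ is large, and let $K$ be the last index with $L_K\le\sqrt n$. Then $L_K>n^{1/3}$.

\subsection{The erasure procedure}\label{S.proc}
Write $\phi=\chi+\eta+\rho$ as in \eqref{e.split}. Take i.i.d.\ uniform variables $U_x$ and $U_{k,x}$ on $[0,1]$, for $x\in\Z^2$ and $k\ge0$, independent of $(\chi,\eta,\rho)$. We construct sets of \emph{survivors} $S_k\subset\Lambda$ and maps $\Psi_k:\Lambda\to\R^2$.

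Let $\Psi_0$ be the identity. Let $S_0$ consist of $\partial$ and of the sites $x\notin\partial$ for which $(\eta(x),U_x)$ fails the test of Definition \ref{D.test}. For $k=0,\dots,K-1$, round $k$ has three steps.

\smallskip
\emph{1) Choose centres.} Call $x\in S_k$ \emph{isolated} if $\dist(x,\partial)>R_k$ and no $y\in S_k$ satisfies $L_k<|x-y|\le R_k$. By a fixed rule, choose a maximal family of isolated sites at mutual distances greater than $L_k$, and call them \emph{centres}. Every isolated site is within distance $L_k$ of a centre. Since centres are isolated, they are in fact more than $R_k$ apart.

\smallskip
\emph{2) Try to erase.} To each centre $z$, attach a bump, a block and a coefficient:
\[
g_{k,z}:=\gamma_{L_k}(|\Psi_k-z|),\qquad
B_{k,z}:=\{x\in\Lambda:|\Psi_k(x)-z|\le r_k\},\qquad
\xi_{k,z}:=\frac{\ip\chi{g_{k,z}}_\nabla}{\En(g_{k,z})}.
\]
Apply the test to $(\xi_{k,z},U_{k,z})$, with $v=1/(2\En(g_{k,z}))$. Obtain $S_{k+1}$ by removing from $S_k$ all the blocks whose test is passed.

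\smallskip
\emph{3) Collapse all blocks.} Put $\lambda_k:=(1-2r_k/R_k)^{-1}$. The closed discs of radius $R_k/2$ around the centres are disjoint. Let $\Phi_k:\R^2\to\R^2$ be the identity outside these discs, and in the disc around $z$ let
\[
\Phi_k(z+te):=z+\lambda_k(t-r_k)_+\,e\qquad(|e|=1,\ 0\le t\le R_k/2).
\]
Set $\Psi_{k+1}:=\Phi_k\circ\Psi_k$. This map sends the whole block $B_{k,z}$ to $z$.

\smallskip
A \emph{function of $\Psi_k$} is a function on $\Lambda$ of the form $u\circ\Psi_k$. Note that a function of $\Psi_{k+1}$ is also a function of $\Psi_k$. Define the vector space
\[
V_k:=\{\text{functions of $\Psi_k$ that vanish on $S_k$}\}.
\]

\begin{lemma}\label{L.geo}
The following hold for every outcome of the tests.
\begin{enumerate}[(i)]
\item $\Psi_k$ is an $L_k$-deformation.
\item The blocks of round $k$ are disjoint and do not meet $\partial$. The block $B_{k,z}$ contains all sites within distance $L_k$ of $z$, and $g_{k,z}-\1_{B_{k,z}}\in V_k$.
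\item The bumps of all rounds are non-zero elements of $H$. For $\ip\cdot\cdot_\nabla$, they are orthogonal to each other and to every function of $\Psi_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\Phi_k$ is continuous. In each disc it stretches radial directions by at most $\lambda_k$ and angular directions by at most $1$. So it is $\lambda_k$-Lipschitz, and it moves points by at most $r_k$. We conclude from $\prod_k\lambda_k\le2$ and $L_k+r_k\le L_{k+1}$.

(ii) By (i), the sites of $B_{k,z}$ are within distance $r_k+L_k<R_k/2$ of $z$. This gives the first sentence. If $|x-z|\le L_k$, then $|\Psi_k(x)-z|\le2L_k$, so $x\in B_{k,z}$ and $g_{k,z}(x)=1$. As $z$ is isolated, every site of $S_k\cap B_{k,z}$ is of this kind. Outside the block, $g_{k,z}$ vanishes. Thus $g_{k,z}-\1_{B_{k,z}}$, which is a function of $\Psi_k$, vanishes on $S_k$.

(iii) We have just seen that $g_{k,z}$ equals $1$ at $z$ and $0$ on $\partial$. An edge on which $\nabla g_{k,z}\neq0$ has both ends in $B_{k,z}$, since $\Psi_k$ is $2$-Lipschitz and $L_k^{5/4}+2\le r_k$. The other bumps of round $k$ vanish on this block. Every function of $\Psi_{k+1}$ is constant on it, and this includes the later bumps and the functions of $\Psi_K$.
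\end{proof}

In particular $\partial\subset S_k$ and $V_k\subset H$ for all $k$.

\subsection{No site survives far from the pinned set}
Call $U_x$ \emph{unlucky} if $U_x>1-L_0^{-13}$, and call $U_{k,z}$ unlucky if $U_{k,z}>1-L_k^{-13}$. By Lemma \ref{L.bump}, the tests of round $k$ use a variance $v\ge c\log L_k$. By Lemma \ref{L.test}, we can therefore fix an absolute constant $T^+\ge\max(2\pi,T^-)$ such that for $T>T^+$,
\begin{equation}\label{e.unlucky}
\text{a test can fail only if its uniform variable is unlucky.}
\end{equation}
This is the only place where we need $T$ to be large. We assume $T>T^+$ from now on.

\begin{lemma}\label{L.sparse}
Let $\Good$ be the event that every site of $S_K$ is within distance $L_K$ of $\partial$. For $n$ large, $\Good$ contains an event of probability at least $1/2$ which depends only on the uniform variables.
\end{lemma}

\begin{proof}
We define sets $S_k^*\subset\Z^2$ from the uniform variables alone. Let $S_0^*$ be the set of $x$ with $U_x$ unlucky. Put $x$ in $S_{k+1}^*$ if
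\begin{itemize}
\item $U_{k,z}$ is unlucky for some $z$ with $|x-z|\le L_k$, or
\item $x\in S_k^*$, and some $y\in S_k^*$ satisfies $L_k<|x-y|\le R_k$.
\end{itemize}

We claim that every $x\in S_k$ with $\dist(x,\partial)>L_k$ belongs to $S_k^*$. For $k=0$, this is \eqref{e.unlucky}. Now let $x\in S_{k+1}$ with $\dist(x,\partial)>L_{k+1}\ge R_k+L_k$. If $x$ was isolated in round $k$, then it lies in the block of a centre $z$ with $|x-z|\le L_k$. The test at $z$ must have failed, so the first condition holds. If $x$ was not isolated, then some $y\in S_k$ satisfies $L_k<|x-y|\le R_k$. By induction $x,y\in S_k^*$, so the second condition holds. This proves the claim, and hence $\{S_K^*\cap\Lambda=\emptyset\}\subset\Good$.

Since $R_k+L_k/2\le L_{k+1}/2$, an induction shows that the event $\{x\in S_k^*\}$ depends only on the uniform variables indexed by sites within distance $L_k/2$ of $x$. The two events in the second condition are therefore independent. So $p_k:=\P[x\in S_k^*]$, which does not depend on $x$, satisfies
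\[
p_0=L_0^{-13},\qquad p_{k+1}\le9L_k^2\cdot L_k^{-13}+L_k^3\,p_k^2 .
\]
If $p_k\le L_k^{-7}$, then $p_{k+1}\le10L_k^{-11}\le L_{k+1}^{-7}$. Hence $p_K\le L_K^{-7}\le n^{-7/3}$, and $\P[S_K^*\cap\Lambda\ne\emptyset]\le(2n+1)^2n^{-7/3}\to0$.
\end{proof}

\subsection{Erased directions are invisible}
Let $\omega$ be the list of the results of all tests. It takes finitely many values, and it determines the sets $S_k$, the maps $\Psi_k$, the bumps and the event $\Good$. Put
\[
X_0:=\eta\,\1_{\Lambda\setminus S_0},\qquad X_{k+1}:=X_k+\sum_z\xi_{k,z}\,g_{k,z},
\]
where the sum is over the centres of round $k$.

\begin{proposition}\label{P.key}
Fix a value of $\omega$ of positive probability, and a non-zero $h\in H$ which is a function of $\Psi_K$. Conditionally on $\omega$, the following hold.
\begin{enumerate}[(i)]
\item We have $\phi=X_K+\zeta h+Y$, where $X_K,\zeta,Y$ are independent and $\zeta$ is a centred Gaussian variable of variance $1/(2\En(h))$.
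\item For every $u\in V_K$, the fields $X_K+u$ and $X_K$ have the same law modulo $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The given value of $\omega$ prescribes a deterministic family of bumps. Together with $h$, they are pairwise orthogonal by Lemma \ref{L.geo}(iii). Decompose $\chi$ along this deterministic family:
\[
\chi=\sum_{k,z}\xi_{k,z}\,g_{k,z}+\zeta h+\chi^\perp .
\]
Before any conditioning, the pairs $(\eta(x),U_x)$, the pairs $(\xi_{k,z},U_{k,z})$, and the variables $\zeta,\chi^\perp,\rho$ are all independent, and $\zeta$ has the stated law.

The procedure returns $\omega$ if and only if each of these pairs gives the test result listed in $\omega$. Indeed, as long as the results agree with $\omega$, the procedure uses the prescribed bumps. We are thus conditioning on an intersection of events, each of which concerns a single pair. This preserves the independence and the law of $\zeta$. We get (i) with $Y:=\eta\1_{S_0}+\chi^\perp+\rho$. By Lemma \ref{L.test}, we also see that each variable which passed its test is conditionally uniform modulo $a$.

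(ii) Write $\simeq$ for equality in law modulo $a$, given $\omega$. We show by induction that $X_k+u\simeq X_k$ for all $u\in V_k$. For $k=0$, this holds because the $\eta(x)$, $x\notin S_0$, are independent and uniform modulo $a$.

Let $u\in V_{k+1}$, and drop the index $k$ from bumps, blocks and coefficients. The function $u$ takes a constant value $t_z$ on each block $B_z$. If the test at $z$ failed, then $z\in S_{k+1}$ and so $t_z=0$. Also $u':=u-\sum_zt_z\1_{B_z}$ belongs to $V_k$, because it vanishes on the blocks and the other sites of $S_k$ belong to $S_{k+1}$. Therefore
\begin{align*}
X_{k+1}+u&=X_k+\Big[u'+\sum_z\xi_z(g_z-\1_{B_z})\Big]+\sum_z(\xi_z+t_z)\1_{B_z}\\
&\simeq X_k+\sum_z(\xi_z+t_z)\1_{B_z}\ \simeq\ X_k+\sum_z\xi_z\1_{B_z}.
\end{align*}
For the first $\simeq$, condition on the $\xi_z$, which are independent of $X_k$. The bracket lies in $V_k$ by Lemma \ref{L.geo}(ii), so the induction hypothesis applies. For the second, use independence and the fact that $\xi_z$ is uniform modulo $a$ whenever $t_z\ne0$. The last expression does not depend on $u$, so $X_{k+1}+u\simeq X_{k+1}$.
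\end{proof}

\begin{lemma}\label{L.lower}
Fix $\omega$ and a non-zero $h\in V_K$. For every $f\in\R^\Lambda$ and every real-valued estimator $F$,
\[
\E\big[(\ip\phi f-F(\theta))^2\bigm|\omega\big]\ge\frac{\ip hf^2}{2\En(h)} .
\]
\end{lemma}

\begin{proof}
Work conditionally on $\omega$, and assume that the left-hand side is finite. By Proposition \ref{P.key}, the law of $X_K+th+Y$ modulo $a$ does not depend on $t$. So $\zeta$ is independent of $\theta$. It is also centred and independent of $(X_K,Y)$, whence
\[
\E\big[\zeta\,(\ip\phi f-F(\theta))\bigm|\omega\big]=\ip hf\,\E[\zeta^2\mid\omega].
\]
The Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{Non-recovery phase ($T>T^+$)}
Suppose that $u:\R^2\to\R$ vanishes at all points within distance $2\sqrt n$ of $\partial$. Since $\Psi_K$ moves sites by at most $L_K\le\sqrt n$, the function $h:=u\circ\Psi_K$ belongs to $V_K$ on the event $\Good$, and $\P[\Good]\ge1/2$. We apply Lemma \ref{L.lower} with two choices of $u$.

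\smallskip
\emph{Proof of \eqref{e.log}.} Take $u:=\gamma_{L_K}(|\cdot-x|)$. It is supported within distance $n^{5/8}$ of $x$, so it is admissible for $n$ large. We have $h(x)=1$, and $\En(h)\le C/\log L_K\le3C/\log n$ by Lemma \ref{L.bump}. Lemma \ref{L.lower} with $f=\1_{\{x\}}$ gives \eqref{e.log}.

\smallskip
\emph{Proof of \eqref{e.macro}.} Choose smooth functions $b_1,b_2$ with disjoint compact supports in $(-1,1)^2$ and with $\int b_if\ne0$. There is $d>0$ such that, for each $n$, one of the two supports is at distance at least $d$ from $\frac1n\partial$. Call the corresponding function $b$ and take $u:=b(\cdot/n)$. Since $\Psi_K$ is a $\sqrt n$-deformation, we have, uniformly in $\omega$,
\[
|\nabla h|\le C_f/n,\qquad \En(h)\le C_f,\qquad n^{-2}\ip h{f_n}=\textstyle\int bf+o(1).
\]
Put $W:=n^{-2}\ip\phi{f_n}$. Lemma \ref{L.lower} gives $\kappa=\kappa(f)>0$ such that, for $n$ large,
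\begin{equation}\label{e.kappa}
\E[(W-F(\theta))^2]\ge\kappa\qquad\text{for every real-valued estimator }F .
\end{equation}

It remains to turn this into a bound in probability. The centred Gaussian variable $W$ has variance bounded in $n$. Indeed, the Poincar\'e inequality gives $\sum_x(v(x)-\bar v)^2\le Cn^2\En(v)$ for $v\in H$, where $\bar v$ is $0$ in the Dirichlet case and the average of $v$ in the free case. In the latter case, $\bar v^2\le\|v\|_\infty^2\le4n\En(v)$ and $|\ip1{f_n}|\le C_fn$. Thus $\ip v{f_n}^2\le C_fn^4\En(v)$ in both cases, and \eqref{e.var} applies.

We can therefore choose $M$, independent of $n$, with $\E[W^2\1_{|W|>M}]\le\kappa/16$. Let $\delta:=\sqrt\kappa/2$. Given $F$, apply \eqref{e.kappa} to its truncation to $[-M,M]$:
\[
\kappa\le\delta^2+4M^2\,\P\big[|W-F(\theta)|\ge\delta\big]+4\,\E[W^2\1_{|W|>M}].
\]
Hence $\P[|W-F(\theta)|\ge\delta]\ge\kappa/(8M^2)$ for every real-valued estimator $F$, which gives \eqref{e.macro}. This completes the proof of Theorems \ref{T.Dir} and \ref{T.free}. \qed

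\appendix
\section{Link with the integer-valued GFF}\label{A}

We prove Theorem \ref{T.IV}, which was not used above. Let $\beta=a^2$ with $T>T^+$, so that $a\le1$. It suffices to show that, almost surely,
\begin{equation}\label{e.quenched}
\Var[\phi(x)\mid\theta]\ge c\log n .
\end{equation}
Indeed, $\Var[\psi(x)]$ is continuous in the shift $\sigma$, and $\phi$ modulo $a$ has a positive density. So \eqref{e.quenched} gives the bound for every shift.

Keep the same field, but run the procedure of Section \ref{S.proc} with $\partial\cup\{x\}$ in place of $\partial$ in the definitions of $S_0$, of isolated sites and of $\Good$. Lemmas \ref{L.geo} and \ref{L.sparse} and Proposition \ref{P.key} hold with the same proofs. Now $x$ belongs to $S_0$ and to no block, so $X_K(x)=0$.

Fix $\omega$ in $\Good$ and let $h:=\gamma_{L_K}(|\Psi_K-x|)$. Proposition \ref{P.key}(i) gives $\phi(x)=\zeta+Y(x)$, where $\zeta$ has variance $v\ge c\log n$. Each site of $S_K$ is within distance $L_K$ either of $x$, in which case $h=1$ there, or of $\partial$, in which case $h=0$ there. Thus $h-\1_{\{h=1\}}\in V_K$. By Proposition \ref{P.key}(ii), the law of $\theta$ given $(\omega,Y,\zeta)$ is that of
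\[
\exp\big(iT(X_K+\zeta\1_{\{h=1\}}+Y)\big),
\]
which depends on $\zeta$ only modulo $a$. Hence, given $\theta$, $\omega$, $Y$ and $\zeta$ modulo $a$, the variable $\zeta$ is distributed on a coset of $a\Z$ with weights $e^{-t^2/(2v)}$.

For $n$ large we have $\sqrt v\ge8a$. The coset has at least $\sqrt v/a$ points in $[-\sqrt v,\sqrt v]$, so each atom has mass at most $2a/\sqrt v$. Any interval of length $\sqrt v/8$ then has mass at most $1/2$, and the variance of this law is at least $v/512$. The law of total variance gives
\[
\Var[\phi(x)\mid\theta]\ge c\log n\cdot\P[\Good\mid\theta].
\]
By Lemma \ref{L.sparse}, $\Good$ contains an event of probability at least $1/2$ that is independent of $\phi$. So $\P[\Good\mid\theta]\ge1/2$, and \eqref{e.quenched} follows. \qed

\end{document}
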